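# A short proof of the dimension and minimality theorem for non-smooth saddle-node bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann, Gröger and Jäger determined the dimensions of the strange non-chaotic attractors born in non-smooth saddle-node bifurcations, and showed that the region between attractor and repeller is minimal. Their proof builds on the multiscale analysis of an earlier paper. We give a short, self-contained proof of the whole theorem, including the existence of the non-smooth bifurcation. It rests on the concavity of the fibre maps and on counting the peaks of a $\pm1$ walk.

## 1. Statement and background

Fix a totally irrational, Diophantine $\omega\in\mathbb T^d$. Thus $|k\omega|\ge\gamma|k|^{-\eta}$ for all integers $k\ne0$, where $|\cdot|$ is the distance to $0$. Let $\mathcal P_\omega$ be the space of $C^2$ families
$$f_\beta(\theta,x)=(\theta+\omega,f_{\beta,\theta}(x)),\qquad \beta\in[0,1],\quad(\theta,x)\in\mathbb T^d\times\mathbb R,$$
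with monotone fibre maps, in the $C^2$ topology. Primes on maps denote $x$-derivatives.

An *invariant graph* of such a map $f$ is a measurable function $\phi$ with $f_\theta(\phi(\theta))=\phi(\theta+\omega)$ for all $\theta$. Graphs that agree almost everywhere are equivalent. The Lyapunov exponent is $\lambda(\phi)=\int\log f_\theta'(\phi(\theta))\,d\theta$.

Put $\Gamma=\mathbb T^d\times[0,1]$. Let $\mathcal S_\omega$ consist of the families with the following properties on $\Gamma$.

- **(S1)** $f_{\beta,\theta}(0)\le0$ and $f_{\beta,\theta}(1)\le1$.
- **(S2)** Each $f_{\beta,\theta}$ is strictly concave with positive derivative.
- **(S3)** $\partial_\beta f_{\beta,\theta}(x)\le0$, and for some $\theta$ this is strict for all $\beta$ and $x$.
- **(S4)** $f_0$ has two continuous invariant graphs in $\Gamma$, and $f_1$ has no invariant graph in $\Gamma$.

(The arXiv version of [FGJ] prints the conditions $f''<0$ and $\partial_\beta f'<0$, which its example does not satisfy. We use the form that admits the example, with (S3) as in [F2]. The open set constructed in Section 5 also satisfies the printed conditions.)

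Let $\Lambda_\beta$ be the maximal $f_\beta$-invariant subset of $\Gamma$. If it is non-empty, it meets every fibre in a compact interval, and the endpoints form invariant graphs. The critical parameter of the saddle-node bifurcation [AJ] is
$$\beta_c=\max\{\beta:\Lambda_\beta\neq\emptyset\}<1 .$$
Write $f=f_{\beta_c}$ and $\Lambda=\Lambda_{\beta_c}=\{\phi^-(\theta)\le x\le\phi^+(\theta)\}$. The function $\phi^+$ is upper semicontinuous and $\phi^-$ is lower semicontinuous. Let $\Phi^\pm$ be their graphs as point sets, and let $\mu^\pm$ be the lifts of Lebesgue measure to $\Phi^\pm$.

The bifurcation is *non-smooth* if $f$ has exactly two invariant graphs in $\Gamma$, with $\phi^-<\phi^+$ almost everywhere, neither has a continuous representative, and $\phi^-=\phi^+$ on a residual set.

**Theorem** ([FGJ, Theorem 1.4]). *There is a set $\widehat{\mathcal U}_\omega\subset\mathcal S_\omega$ with non-empty interior in $\mathcal P_\omega$ such that every family in it undergoes a non-smooth bifurcation with $\lambda(\phi^+)<0<\lambda(\phi^-)$, and:*

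1. *$\dim_B\Phi^\pm=d+1$ and $\dim_H\Phi^\pm=d$.*
2. *$\mu^\pm$ is exact dimensional, with pointwise and information dimension $d$.*
3. *$\Lambda$ is minimal, and $\Lambda=\overline{\Phi^+}=\overline{\Phi^-}$.*
4. *$\phi^\pm$ is the only semicontinuous invariant graph in its equivalence class.*

*For all sufficiently large $a$, the set $\widehat{\mathcal U}_\omega$ contains the family*
$$f_{\beta,\theta}(x)=\tfrac2\pi\arctan(ax)-\beta V(\theta),\qquad V(\theta)=1+\tfrac1d\textstyle\sum_{i=1}^d\cos2\pi\theta^{(i)}.\tag{1}$$

**Previous work.** Bjerklöv [B] proved minimality for Schrödinger cocycles at the bottom of the spectrum. Jäger [J1] and Gröger and Jäger [GJ] treated pinched skew products. Fuhrmann [F1] proved that non-smooth bifurcations occur in an open set, by a multiscale analysis under sixteen hypotheses.

The proof in [FGJ], the only one I know of the theorem above, imports the outcome of that analysis and two of its combinatorial lemmas. It then adds a further induction over scales, estimates for iterated boundary curves, and two density lemmas. The extensions in [F2] and [FW] rely on the same machinery.

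**What is new.** The proof below uses no result from these papers, only textbook measure theory, topology and ergodic theory. It has three new ingredients.

- Concavity compares $\phi^\pm$ at one good point with $\phi^\pm$ at *every* other point (Lemma 1(c)). This replaces the study of iterated boundary curves.
- An injection from the up-steps of a walk to its peaks replaces the combinatorics of scales (Lemma 4).
- Averaging two orbits shows that the critical sets are small (Lemma 5). This needs neither parameter selection nor second derivatives of iterates.

Sections 2–5 are the complete proof. The appendix, which is not needed for the theorem, shows that our set $\widehat{\mathcal U}_\omega$ contains the particular set used in [FGJ].

Several ideas are borrowed. Playing a quadratic tangency against Diophantine return times is the strategy of [B, F1]. Peaks are finite-time versions of the sink-source orbits of [J2]. The decomposition into Lipschitz graphs is from [GJ, FGJ], and the touching-ball argument in Section 3 is from [FGJ]. The use of concavity to count invariant graphs goes back to Keller [K].

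## 2. Preliminaries and the key estimate

Write $\theta_k=\theta+k\omega$. An *orbit over $\theta$* is a sequence $(x_k)_{k\in\mathbb Z}$ in $[0,1]$ with $x_{k+1}=f_{\theta_k}(x_k)$. There is an orbit over every $\theta$. Its *slopes* are $s_k=f'_{\theta_k}(x_k)$. Put $P_0^\pm=1$ and
$$P_n^+(\theta)=s_{-1}\cdots s_{-n}\ \text{ for }x_k=\phi^+(\theta_k),\qquad P_n^-(\theta)=(s_1\cdots s_n)^{-1}\ \text{ for }x_k=\phi^-(\theta_k).$$

**Lemma 1.** *For every family in $\mathcal S_\omega$:*

*(a) $\phi^-=\phi^+$ on a residual set, and $\Lambda\subset\mathbb T^d\times(0,1)$.*

*(b) $\liminf_n\frac1n\log P_n^\pm(\theta)\le0$ for every $\theta$.*

*(c) There is a constant $C$ such that, for all $\theta,\theta'$,*
$$\pm\big(\phi^\pm(\theta')-\phi^\pm(\theta)\big)\le C\,|\theta-\theta'|\sum_{n\ge0}P_n^\pm(\theta).$$

*Proof.* (a) The function $g=\phi^+-\phi^-$ is semicontinuous, so its continuity points are residual. Suppose $g>0$ at one of them. Then $g$ is bounded away from $0$ on an open set. Finitely many forward translates of this set cover $\mathbb T^d$, so $\inf g>0$.

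By strict concavity and compactness, $\psi=(\phi^++\phi^-)/2$ then satisfies
$$\inf_\theta\big(f_\theta(\psi(\theta))-\psi(\theta+\omega)\big)>0.$$
So $\{\psi(\theta)\le x\le1\}$ is forward invariant under $f_\beta$ for some $\beta>\beta_c$. This gives $\Lambda_\beta\ne\emptyset$, a contradiction.

Distinct continuous invariant graphs are disjoint, so (S4) now gives $\beta_c>0$. By (S1) and (S3), $f_\theta(0)<0$ and $f_\theta(1)<1$ on an open set of $\theta$. An orbit that meets $0$ stays there in forward time, and one that meets $1$ stays there in backward time. Both are impossible, because half-orbits of the rotation are dense.

(b) Suppose $q^n/P_n^+(\theta)$ is bounded for some $q>1$. Within a fixed small distance of the orbit $\phi^+(\theta_k)$, the $k$th backward step multiplies the distance to it by at most $q/s_{-k}$. By (a), all points of the fibre close enough to $\phi^+(\theta)$ therefore have backward orbits in $\Gamma$. Those above $\phi^+(\theta)$ also have forward orbits between $\phi^+$ and $1$. They would lie in $\Lambda$, which is absurd.

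For $\phi^-$, reverse time. Points slightly below $\phi^-(\theta)$ would have forward orbits in $\Gamma$, and by (S1) they have backward orbits between $0$ and $\phi^-$.

(c) Let $x_k=\phi^\pm(\theta_k)$ and $u_k=\phi^\pm(\theta'_k)-x_k$. With $C_0=\max_\Gamma|\partial_\theta f_\theta|$, concavity gives
$$u_{k+1}\le s_ku_k+C_0|\theta-\theta'|.$$
Iterate this over $k<0$ to bound $u_0$ for $\phi^+$, and over $k\ge0$ to bound $-s_0u_0$ for $\phi^-$. In both cases the bound is
$$C_0|\theta-\theta'|\sum_{j\le n}P_j^\pm(\theta)+P_n^\pm(\theta).$$
If the series converges, let $n\to\infty$ and use $\min_\Gamma f'>0$. ∎

Given $\theta_*\in\mathbb T^d$, define closed sets, increasing with $\nu>0$, by
$$G_\nu^\pm=\big\{\theta:\ |\theta\mp k\omega-\theta_*|\ge2^{-\sqrt{\nu+k}}\ \text{ for all }k\ge1\big\}.$$
**We define $\widehat{\mathcal U}_\omega$** as the set of families in $\mathcal S_\omega$ for which there are $\theta_*$ and $L,\chi>0$ such that, for all large $\nu$,
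$$P_n^\pm(\theta)\le2^{L\nu-\chi n}\qquad(\theta\in G_\nu^\pm,\ n\ge0).\tag{D}$$

## 3. The estimate (D) implies the conclusions

**Proposition 2.** *Every family in $\widehat{\mathcal U}_\omega$ undergoes a non-smooth bifurcation with $\lambda(\phi^+)<0<\lambda(\phi^-)$, and satisfies assertions 1–4.*

*Proof.* By Lemma 1(c), after enlarging $L\ge1$, we have for large $\nu$
$$\pm\big(\phi^\pm(\theta')-\phi^\pm(\theta)\big)\le2^{L\nu}|\theta-\theta'|\qquad(\theta\in G_\nu^\pm,\ \theta'\in\mathbb T^d).\tag{2}$$

**Step 1: Hausdorff, pointwise and information dimension.** By (2), $\phi^\pm$ is Lipschitz on each $G_\nu^\pm$. For every $t>0$ we have $\sum_k2^{-t\sqrt{\nu+k}}\to0$ as $\nu\to\infty$. So the complement of $\bigcup_\nu G_\nu^\pm$ has Hausdorff dimension $0$, and its product with $[0,1]$ has dimension at most $1\le d$. Hence $\dim_H\Phi^\pm\le d$. Projection to $\mathbb T^d$ gives equality.

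We have $\mu^\pm(B(z,r))=O(r^d)$ for all $z$. If $z\in\Phi^\pm$ lies over a point of some $G_\nu^\pm$ that is a Lebesgue density point of it, the Lipschitz bound gives the reverse estimate. So the pointwise dimension is $d$ almost everywhere.

Covering $\Gamma$ by cubes of diameter about $r/2$ shows that $\{z:\mu^\pm(B(z,r))\le r^t\}$ has measure $O(r^{t-d-1})$. The functions $\log\mu^\pm(B(z,r))/\log r$, for $r\le\frac12$, are therefore uniformly integrable. So the information dimension is also $d$.

**Step 2: invariant measures.** By (D) and Birkhoff's theorem, $\lambda(\phi^+)<0<\lambda(\phi^-)$. By ergodicity, $\phi^-<\phi^+$ almost everywhere. Over this set, define on $\Lambda$ the relative position
$$p(\theta,x)=\frac{x-\phi^-(\theta)}{\phi^+(\theta)-\phi^-(\theta)}.$$
Strict concavity gives $p\circ f\ge p$, with equality only if $p\in\{0,1\}$. Every invariant probability measure on $\Lambda$ projects to Lebesgue measure. It is therefore carried by $\Phi^+\cup\Phi^-$, and is a convex combination of $\mu^+$ and $\mu^-$. In particular, there are exactly two invariant graphs in $\Gamma$.

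**Step 3: a density property.** We claim:

> For every $\theta$ there is a sequence of radii $r\to0$ along which, for each $\tau>0$, the proportion of $B(\theta,r)$ where $|\phi^\pm-\phi^\pm(\theta)|>\tau$ tends to $0$.

We treat $\phi^+$; the other case differs only in signs. By continuity of $f^{\pm1}$, the property passes along rotation orbits. Replacing $\theta$ by $\theta_*$ if necessary, we may assume that
$$\rho_n=\min_{1\le k\le n}|\theta-k\omega-\theta_*|$$
is positive for all $n$. Since $\rho_n\to0$, there are infinitely many $n$ with $\rho_{n+1}<\rho_n$. For these $n$, two of the points $\theta_*+k\omega$, $1\le k\le n+1$, lie within $\rho_n$ of $\theta$. Hence $2\rho_n\ge\gamma n^{-\eta}$.

For large such $n$, define $\nu$ and $r$ by
$$2^{-\sqrt\nu}=\gamma n^{-\eta}/4,\qquad r=2^{-L\nu}/n.$$
All points of $B(\theta,r)$ satisfy the conditions defining $G_\nu^+$ for $k\le n$. The remaining conditions exclude measure $O(\sum_{k>n}2^{-\sqrt k})$. This is $o(r^d)$, because $\nu=O(\log^2n)$.

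For $\theta'\in B(\theta,r)\cap G_\nu^+$, inequality (2) at $\theta'$ gives $\phi^+(\theta')\ge\phi^+(\theta)-1/n$. Upper semicontinuity gives the opposite bound. This proves the claim. In particular, $\Phi^\pm\subset\operatorname{supp}\mu^\pm$.

**Step 4: minimality and box dimension.** Let $M\subset\Lambda$ be minimal. It meets every fibre, so it contains a point $(\theta,x)$ with $x=\phi^-(\theta)=\phi^+(\theta)$. If $\mu^+$ were the only invariant measure on $M$, unique ergodicity would give
$$\tfrac1n\log P_n^-(\theta)\to-\lambda(\phi^+)>0,$$
contrary to Lemma 1(b). Likewise, $\mu^-$ is not the only one. By Step 2, $M$ carries both. By Step 3,
$$M=\operatorname{supp}\mu^\pm=\overline{\Phi^\pm}.$$

Now suppose $(\theta,x)\in\Lambda\setminus M$. Choose an open ball $U$ around $\theta$ and $\tau>0$ such that $U\times[x-\tau,x+\tau]$ misses $M$. The set $F=\{\phi^+\ge x\}$ is closed and contains $\theta$. On $U\setminus F$ we have $\phi^+<x-\tau$.

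Since $(\theta,\phi^-(\theta))\in\overline{\Phi^+}$, there are points outside $F$ arbitrarily close to $\theta$. Take one very close to $\theta$, and the largest open ball around it that misses $F$. This ball lies in $U$ and has a point $\theta'\in F$ on its boundary. It fills asymptotically half of every small ball around $\theta'$, contradicting Step 3 at $\theta'$.

Thus $M=\Lambda$. Since $\overline{\Phi^\pm}=\Lambda$ has positive volume, $\dim_B\Phi^\pm=d+1$.

**Step 5: semicontinuous representatives.** Let $\psi$ be an invariant graph equal to $\phi^+$ almost everywhere. The closure of its graph contains $\operatorname{supp}\mu^+=\Lambda$. Lower semicontinuity would give $\psi\le\phi^-$, which is impossible. In particular, $\psi$ is not continuous.

If $\psi$ is upper semicontinuous, then $\psi\ge\phi^+$. The set $\{\psi<1\}$ is open, non-empty and forward invariant, so it is all of $\mathbb T^d$. The graph of $\psi$ therefore lies in $\Lambda$, and $\psi=\phi^+$.

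For $\phi^-$, use the backward invariant set $\{\psi>0\}$. Together with Lemma 1(a) and Step 2, this also shows that the bifurcation is non-smooth. ∎

## 4. Proof of (D) from explicit inequalities

Put $\varepsilon=1/480$. Fix $\delta\in(0,\frac18]$, depending only on $\omega$, so small that
$$\delta_m=2^{1-m}\delta\quad\text{and}\quad N_m=(\gamma/\delta_m)^{1/\eta}\qquad\text{satisfy}\qquad\sum_{m\ge0}1/N_m\le\varepsilon.$$
Two visits of a rotation orbit to a set of diameter at most $\delta_m$ are at least $N_m$ steps apart.

**Proposition 3.** *Suppose there are a ball $I\subset\mathbb T^d$ of diameter $\delta$ and numbers $0<e<c<1$, $S\ge1$ and $\alpha\ge(14S^2/\delta)^8$ such that the following hold on $\Gamma$.*

- **(H1)** *$f_\theta(e)\ge c$ for $\theta\notin I$.*
- **(H2)** *$|\partial_\theta f_\theta|\le S$ and $\alpha^{-2}\le f'\le\alpha^2$. Moreover, $f'\ge\alpha$ for $x\le e$, and $f'\le\alpha^{-1}$ for $x\ge c$.*
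- **(H3)** *The Hessian form $Q$ of $(\theta,x)\mapsto f_\theta(x)$ satisfies, for $(t,u)\in\mathbb R^d\times\mathbb R$,*
$$Q(t,u)\ge\begin{cases}-S(|t|^2+\alpha^2u^2)&\text{everywhere},\\ -S(|t|^2+u^2)&\text{if }x\ge c,\\ |t|^2/S-Su^2/\alpha&\text{if }x\ge c\text{ and }\theta\in I.\end{cases}$$

*Then (D) holds.*

### 4.1 Counting peaks

To an orbit $(x_k)$ attach the walk with $W_0=0$ and
$$W_k-W_{k-1}=\begin{cases}+1&\text{if }x_k>e,\\-1&\text{if }x_k\le e.\end{cases}$$
For $m\ge1$, call $k$ an *$m$-peak* if, in each direction from $k$, the walk reaches $W_k-m$ before it exceeds $W_k$. Let $A_m$ be the set of $\theta$ over which some orbit has an $m$-peak at time $0$, and put $A_0=I$. At such a peak $x_0>e\ge x_1$, so (H1) gives
$$A_0\supset A_1\supset A_2\supset\cdots.$$

The *right side* consists of the times $1,2,\dots$ and the *left side* of the times $0,-1,\dots$, in these orders. A time $k$ is *bad* if it is on the right and $x_k>e$, or on the left and $x_k<c$.

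**Lemma 4.** *Fix an orbit over $\theta$ and a side. Put $\sigma=1$ on the right and $\sigma=-1$ on the left. Let $n\le\infty$ and $\nu\ge0$, and suppose that*
$$\sum_{m=0}^n\#\{1\le k\le T:\theta_{\sigma k}\in A_m\}\le2\varepsilon T+\nu\qquad\text{for all }T\ge1.\tag{3}$$

*(a) Let $i\ge1$. If on this side the walk reaches $-i-1$ before it exceeds $n-i$, then at most $i/60+2\nu$ of the first $i$ times are bad.*

*(b) If $n=\infty$ and the walk is bounded below on this side, then $s_{-1}\cdots s_{-T}$ (left side) or $(s_1\cdots s_T)^{-1}$ (right side) grows exponentially in $T$.*

*Proof.* Read the walk in either direction, over an interval at whose end it attains its minimum. Each step up, say from level $y$, starts an excursion above $y$ that is completed within the interval. A highest point $k$ of this excursion is an $m$-peak with $m=W_k-y$, so $\theta_k\in A_m$. The pair $(k,m)$ determines the step. Thus the steps up inject into the pairs $(k,m)$ with $m\ge1$, $\theta_k\in A_m$ and $k$ interior to the interval.

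(a) Read outward from $0$ until the walk first reaches $-i-1$, after $T$ steps. Here $y\ge-i$ and $W_k\le n-i$, so $m\le n$. Let $R$ be the number of steps up plus the number of $k\in[1,T]$ with $\theta_{\sigma k}\in I$. Then
$$R\le2\varepsilon T+\nu,\qquad i+1\le T\le i+1+2R.$$
Hence $R\le8\varepsilon i+2\nu=i/60+2\nu$.

On the right, the $j$th time is bad exactly when the $j$th step is up. On the left, if the $j$th time is bad, then (H1) gives $\theta_{-j}\in I$ or $x_{-j}\le e$. The latter says that step $j+1$ is up. So at most $R$ of the first $i$ times are bad.

(b) Read inward from $\sigma T$ to a fixed time at which the walk attains its minimum on this side. The steps up now correspond to $x_k>e$ on the left, and to $x_k\le e$ on the right. Together with the visits to $I$, they number at most $2\varepsilon T+\nu$.

So all but $2\varepsilon T+O(1)$ of the first $T$ times have $x_k\le e$ on the left or, by (H1), $x_k\ge c$ on the right. By (H2), the product is at least $\alpha^{(1-6\varepsilon)T-O(1)}$. ∎

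### 4.2 Averaging two orbits

If two points of $A_m$ were far apart, convexity in $\theta$ would leave no room for an orbit over their midpoint. The next proof makes this precise.

**Lemma 5.** *$\operatorname{diam}A_m\le\delta_m$ for all $m\ge0$.*

*Proof.* This holds for $m=0,1$. Assume it for all $m\le n$, where $n\ge1$. Let $\theta,\theta'\in A_{n+1}$, with corresponding orbits $(x_k)$ and $(y_k)$, and put $r=|\theta-\theta'|$. We work with the first $n$ times on each side, that is, $1-n\le k\le n$.

For $m\le n$ both base points lie in $A_m$, so each returns to $A_m$ at most $T/N_m$ times in $T$ steps. Thus (3) holds with $\nu=0$. By Lemma 4(a), for $i\le n$, at most $i/30$ of the first $i$ times on a side are bad for one of the two orbits. In particular, time $0$ is bad for neither.

Put $b_k=\alpha^2$ at these bad times and $b_k=\alpha^{-1}$ otherwise. Then
$$\text{any product of $j$ of the first $i$ numbers $b_k$ on a side is at most }\alpha^{i/10-j}.\tag{4}$$

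*The two orbits are close.* Put $v_k=|y_k-x_k|$ on the right and $v_k=b_k|y_k-x_k|$ on the left. By (H2) and the mean value theorem,
$$v_k\le b_k(Sr+v_{k'}),$$
where $k'$ is the next time outward. We also always have $v_k\le b_k(Sr+1)$. Iterate the first inequality, use the second at the $n$th time, and apply (4). If $k$ is the $i$th time on its side, this gives
$$\alpha v_k\le Sr\sum_{j=i}^n\alpha^{j/10-(j-i)}+\alpha^{n/10-(n-i)}\le2S\alpha^{i/10}r+\alpha^{i-9n/10}.\tag{5}$$

*Their average is almost an orbit.* Let $\bar\theta\in I$ be the midpoint of $\theta$ and $\theta'$. Put
$$\bar x_k=\tfrac12(x_k+y_k),\qquad E_k=f_{\bar\theta_k}(\bar x_k)-\bar x_{k+1}.$$
By Taylor's formula, $8E_k=-Q(\theta'-\theta,\,y_k-x_k)$, with $Q$ taken at a point of the segment from $(\theta_k,x_k)$ to $(\theta'_k,y_k)$. Use the second line of (H3) at left times that are not bad, and the first line at the others. At time $0$ the third line also applies. We obtain
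$$8E_k\le S\big(r^2+(\alpha v_k)^2\big),\qquad 8E_0\le-r^2/S+S\alpha^{-1}(\alpha v_0)^2.\tag{6}$$

*Comparison with a true orbit.* Let $(z_k)$ be any orbit over $\bar\theta$. Put $\zeta_k=z_k-\bar x_k\in[-1,1]$ and $\bar s_k=f'_{\bar\theta_k}(\bar x_k)$. By concavity,
$$\zeta_{k+1}\le\bar s_k\zeta_k+E_k.$$
Define weights by $w_0=1$ and $w_{k-1}=\bar s_kw_k$. We have $\bar s_k\le b_k$ on the left and $1/\bar s_k\le b_k$ on the right. So (4) gives $w_k\le\alpha^{-9|k|/10}$ for $|k|\le n$. Multiplying by $w_k$ and telescoping,
$$\sum_{k=1-n}^nw_kE_k\ \ge\ w_n\zeta_{n+1}-w_{-n}\zeta_{1-n}\ \ge\ -2\alpha^{-9n/10}.$$

Now insert (6) and (5). If $k\ne0$ is the $i$th time on its side, then $w_k\le\alpha^{-9i/20}$. For $k=0$, the factor $\alpha^{-1}$ in (6) obeys the same bound. Hence
$$\begin{aligned}\frac{r^2}S&\le16\alpha^{-9n/10}+2S\sum_{i=1}^n\alpha^{-9i/20}\big(9S^2\alpha^{i/5}r^2+2\alpha^{2i-9n/5}\big)\\&\le36S^3\alpha^{-1/4}r^2+24S\alpha^{-n/4}.\end{aligned}$$
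Since $\alpha^{1/4}\ge72S^4$, the first term of the last line is at most $r^2/(2S)$. Therefore
$$r\le7S\alpha^{-n/8}\le2^{-n}\delta=\delta_{n+1}.\qquad∎$$

### 4.3 Proof of Proposition 3

Choose $\theta_*$ in the closure of every non-empty $A_m$. By Lemma 5, $A_m$ lies within distance $2^{-m-1}$ of $\theta_*$.

Let $\nu\ge1/\varepsilon$ and $\theta\in G_\nu^+$. If $\theta_{-k}\in A_m$ with $1\le k\le T$, then
$$m+1\le\sqrt{\nu+T}\le\nu+\varepsilon T.$$
So at most $\nu+\varepsilon T$ values of $m$ contribute to (3), each at most $1+T/N_m$. Thus (3) holds on the left with $n=\infty$.

By Lemmas 1(b) and 4(b), the walk of the orbit $\phi^+(\theta_k)$ is unbounded below on the left. So Lemma 4(a) applies for every $i$, and (H2) gives
$$P_j^+(\theta)\le\alpha^{-j+3((j+1)/60+2\nu)}\le\alpha^{6\nu-9j/10}\qquad(j\ge1).$$
The same argument on the right bounds $P_j^-$ on $G_\nu^-$. This is (D). ∎

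## 5. The example and the open set

Consider the family (1), and write $h(x)=\frac2\pi\arctan(ax)$. Let $I$ be the open ball of diameter $\delta$ around $0$. Choose $c\in(0,\frac14)$ with $V/2\le1-3c$ outside $I$. Choose $R$ with $\frac2\pi\arctan R=1-c$, and put $e=R/a$. Neither $c$ nor $R$ depends on $a$.

For $\beta\in[\frac14,\frac12]$ and large $a$, the hypotheses hold with strict inequalities.

- For (H1), we have $f_{\beta,\theta}(e)\ge2c$ outside $I$.
- For (H2), we have $h'(x)=\frac2\pi\,a/(1+a^2x^2)$. This is decreasing on $[0,1]$, comparable to $a$ on $[0,e]$, and comparable to $1/a$ on $[c,1]$. Take $\alpha=\kappa a$ with a small $\kappa>0$ independent of $a$.
- For (H3), we have
$$Q(t,u)=\frac{4\pi^2\beta}d\sum_i\cos(2\pi\theta^{(i)})\,t_i^2+h''(x)u^2.$$
The first term is at least $-2\pi^2|t|^2$ everywhere, and at least $|t|^2/d$ on $\bar I$. Also $|h''|\le a^2$ on $[0,1]$, and $|h''|\le2/(ac^3)$ on $[c,1]$.

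So one $S$, independent of $a$, serves in (H2) and (H3). Take $a$ large enough that $\alpha\ge(14S^2/\delta)^8$. For large $a$, (H2) also holds strictly at $\beta=0$, and
$$f_{0,\theta}(e)>c,\qquad f_{1/4,\theta}(\tfrac14)>\tfrac14,\qquad f_{\beta,0}(1)<0\ \text{ for }\beta\ge\tfrac12.\tag{7}$$
All these inequalities persist in a $C^2$-neighbourhood $\mathcal O$ of the family (1).

Take any family in $\mathcal O$ satisfying (S1)–(S3). Then $f_0$ maps $\mathbb T^d\times[c,1]$ into itself, and $f_0^{-1}$ maps $\mathbb T^d\times[0,e]$ into itself. Both contract the fibres there, so the contraction principle gives two continuous invariant graphs.

By (7), $\Lambda_{1/4}\ne\emptyset$, and $\Lambda_\beta=\emptyset$ for $\beta\ge\frac12$. Thus (S4) holds and $\beta_c\in[\frac14,\frac12]$. By Proposition 3, the family belongs to $\widehat{\mathcal U}_\omega$. In particular, (1) does.

Finally, let $\xi$ be smooth and compactly supported, with $\xi(x)=\exp x$ on $[0,1]$. Subtract $\tau(1+\beta)\xi(x)$ from (1). For small $\tau>0$, the new family lies in the interior of $\mathcal O$ and satisfies on $\Gamma$
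$$f_{\beta,\theta}(0)<0,\quad f_{\beta,\theta}(1)<1,\quad f'>0,\quad f''<0,\quad\partial_\beta f<0,\quad\partial_\beta f'<0.$$
These conditions are open, so this family is an interior point of $\widehat{\mathcal U}_\omega$. With Proposition 2, **the theorem is proved.** ∎

## Appendix. The set used in [FGJ] also satisfies (D)

We use only the definition of that set [FGJ, Section 2.3]. It involves constants $\alpha>1$ and $p\ge\sqrt2$, nested non-empty sets $I_j$, a geometric sequence $K_j$, and integers $M_j\ge2$ with $K_{j-1}\le M_j/M_{j-1}\le2K_{j-1}$.

If $\theta_l\in I_j$, call $[l-M_j+1,\,l+M_j+1]$ a *block* of level $j$ with centre $l$. Its *left half* consists of the times $\le l$, and its *right half* of the others. The definition gives the following.

1. (H1) holds with $I=I_0$. Also $\alpha^{-p}\le f'\le\alpha^p$, with $f'\ge\alpha^{2/p}$ on $[0,e]$ and $f'\le\alpha^{-2/p}$ on $[c,1]$.
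2. $\prod_j(1-1/K_j)^2>\frac{p^2+1}{p^2+2}$, and hence $q:=\sum_j1/K_j<1/(2p^2+2)$.
3. $\operatorname{diam}I_j\le c_0\exp(-c_1M_{j-1})$ for $j\ge1$, with constants $c_0,c_1>0$.
4. Centres of level $j$ are more than $2K_jM_j$ apart. No block contains an endpoint of a block of higher level.
5. If an orbit segment is in $[c,1]$ at the left end of a level $j$ block and in $[0,e]$ at its right end, then the centre is also a centre of level $j+1$.

Take $\theta_*\in\bigcap_j\overline{I_j}$, a large $\nu$, and $\theta\in G_\nu^+$. Consider only blocks with negative centres. Since $M_j=o(M_{j-1}^2)$, item 3 shows that a block centred at $-k$ has $M_j=o(\nu+k)$. So a block meeting $[-T,0]$ has $M_j=o(\nu+T)$. There are at most $2+T/(2K_jM_j)$ such blocks of level $j$. Therefore blocks cover at most $\frac32qT+o(\nu+T)$ times in $[-T,0]$, uniformly in $\theta$.

In particular, there are arbitrarily large $N$ with $-N$ in no block. Iterate forward from $x_{-N}=1$. We claim that $x_k\ge c$ for every $k\in[-N,0]$ that lies in no right half.

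Let $k$ be the first exception. Then $\theta_{k-1}\notin I_0$, so $x_{k-1}<e$. Hence $k-1$ is the right end of a block $J\subset(-N,k)$. The centre of $J$ is not a centre of the next level, since $k$ lies in no right half. By item 5, the orbit is below $c$ at the left end of $J$. That end therefore lies in the right half of another block $J'$, which must end before $k$. Now each of $J$ and $J'$ contains an endpoint of the other, contrary to item 4.

As $N\to\infty$ we have $x_k\to\phi^+(\theta_k)$. So $\phi^+(\theta_k)\ge c$ for all $k\le0$ outside the blocks. Since $(p+2/p)q<1/p$, item 1 gives
$$P_T^+(\theta)\le\alpha^{-T/(2p)+o(\nu+T)},$$
which implies (D) for $\phi^+$.

For $\phi^-$, use blocks with positive centres and iterate backward from $x_N=0$. The same argument, applied to the last exception, gives $x_k\le e$ for $k\in[1,N]$ outside the left halves. The same bound for $P_T^-$ follows. ∎
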